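# A factor theorem for Brownian filtrations, and maximal Brownian motions that are nowhere complementable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leuridan constructed a linear Brownian motion that is maximal but not complementable in a planar Brownian filtration. We show that, in all finite dimensions, there is a dense set of maximal Brownian motions that are not complementable on any time interval, although they have a complement as soon as an arbitrarily short look into their future is allowed. We also give a necessary and sufficient condition for complementability. A special case answers a question left open in Leuridan's paper: a filtration that is immersed in a Brownian filtration, and has the predictable representation property with respect to a Brownian motion, is itself Brownian. The criterion also shows that every finite-dimensional Brownian motion is dominated by a maximal one.

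## 1. Introduction

### 1.1 Terminology

Time runs over $[0,\infty)$. Probability spaces are completions of standard Borel spaces, $\sigma$-fields contain the null sets, and filtrations are right-continuous. We write $\mathcal F^X$ for the natural filtration of $X$, and $X_{\le t}$ for its path up to time $t$.

Brownian motions start at $0$ and have finite or countably infinite dimension. A *$\mathcal G$-Brownian motion* is a $\mathcal G$-adapted Brownian motion whose increments after each time $t$ are independent of $\mathcal G_t$. When we say that $(B,C)$ is one, we mean the concatenated vector process, so $B$ and $C$ are independent. A filtration is *Brownian* if it is generated by a Brownian motion.

A filtration $\mathcal F$ is *immersed* in $\mathcal G$ if every $\mathcal F$-martingale is a $\mathcal G$-martingale. An *extension* of $\mathcal F$ is a filtration $\mathcal G$, on a space mapped to the original one in a measure-preserving way, in which the pull-back of $\mathcal F$ is immersed. We identify random variables with their pull-backs. We say that $\mathcal F$ has the *predictable representation property* (PRP) for an $\mathcal F$-Brownian motion $N$ if every $\xi\in L^2(\mathcal F_\infty)$ equals $E\xi+\int_0^\infty K\cdot dN$ with $K$ square-integrable and $\mathcal F$-predictable.

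On the space of $q$-dimensional continuous paths we use the metric
$$\rho(w,w')=\sum_{i\le q}\sum_{T\ge1}2^{-i-T}\Big(1\wedge\sup_{t\le T}|w^i_t-w'^i_t|\Big)\le 1 .$$
Spaces of processes carry the metric $E\rho(W,W')$ of convergence in probability.

Let $B$ be a $\mathcal Z$-Brownian motion of finite dimension $d$.

- $B$ is *maximal* if every $d$-dimensional $\mathcal Z$-Brownian motion $A$ with $\mathcal F^B\subset\mathcal F^A$ satisfies $\mathcal F^A=\mathcal F^B$.
- $B$ is *complementable* if some Brownian motion $(B,C)$ generates $\mathcal Z$.
- $B$ is *complementable after $0$* if some $\mathcal Z$-Brownian motion $(B,C)$ satisfies $\mathcal Z_t=\mathcal Z_s\vee\mathcal F^{B,C}_t$ for all $0<s\le t$.

### 1.2 Previous results

Brossard and Leuridan [1] proved that complementability implies maximality, and Brossard, Émery and Leuridan [2] asked about the converse. Leuridan [9, §5] disproved it with a linear Brownian motion $B$ in a planar Brownian filtration $\mathcal Z$. Discrete-time counterexamples had been given in [8]. The Brownian example is complementable after $0$, so its defect sits at a single instant. Its non-complementability is proved by showing that $\mathcal Z$ is not Brownian under the conditional laws $P[\,\cdot\mid B=b]$.

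Two structural problems are left open in [9].

1. Is a filtration Brownian whenever it is immersed in a Brownian filtration and has the PRP for a linear Brownian motion [9, §2.1]? This would be the analogue of the factor theorems of Ornstein [10] and Vershik [12]. Émery [6] proved it under the additional hypothesis that the filtration is *Brownian after $0$*: for every $s>0$, it is generated after time $s$ by $\mathcal F_s$ and the increments of one fixed Brownian motion.
2. Is every Brownian motion dominated by a maximal one [9, §2.4]? This is proved in [9, §2.5] for those that are complementable after $0$.

To my knowledge these are the best results available on these questions.

### 1.3 New results

Let $\mathcal Z$ be an $n$-dimensional Brownian filtration and $B$ a $d$-dimensional $\mathcal Z$-Brownian motion, with $1\le d<n<\infty$.

Call $B$ *almost complementable* if, for every $\delta>0$, there is an $(n-d)$-dimensional Brownian motion $C$, independent of $B$, such that
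$$\mathcal Z_t\vee\mathcal F^B_{t+\delta}=\mathcal F^C_t\vee\mathcal F^B_{t+\delta}\qquad\text{for all }t\ge0. \tag{1}$$
With $\delta=0$ this would be complementability.

For $s<t$, call $B$ *complementable on $[s,t]$* if some extension $\mathcal G$ of $\mathcal Z$ carries a $\mathcal G$-Brownian motion $(B,C)$, with $C$ of any dimension, such that $\mathcal Z_t\subset\mathcal G_s\vee\sigma(B,C)$. Call $B$ *nowhere complementable* if this holds for no interval.

**Theorem A.** *Let $\mathcal Z$ be an $n$-dimensional Brownian filtration, and consider the $d$-dimensional $\mathcal Z$-Brownian motions $B$, where $1\le d<n<\infty$.*

1. *If $B$ is almost complementable, then $B$ is maximal, and $\mathcal Z$ is an $(n-d)$-dimensional Brownian filtration under almost every $P[\,\cdot\mid B=b]$.*
2. *Those $B$ that are almost complementable but nowhere complementable form a dense set.*
3. *Some $B$ is almost complementable and complementable after $0$, but not complementable.*

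Part 3 contains Leuridan's theorem, and shows that the necessary condition for complementability used in [9] is not sufficient. Part 2 places the defect in every time interval.

The next theorem gives a condition that is both necessary and sufficient. The case $p=0$, in which $B$ is absent, is allowed.

**Theorem B.** *Let $\mathcal F$ have the PRP for a Brownian motion $(B,\beta)$, where $B$ has dimension $0\le p\le\infty$ and $\beta$ has dimension $1\le q\le\infty$. The following are equivalent.*

*(i) There is a $q$-dimensional $W$ such that $(B,W)$ is a Brownian motion generating $\mathcal F$.*

*(ii) Some extension $\mathcal G$ carries a $\mathcal G$-Brownian motion $(B,Z)$, with $Z$ of any dimension, such that $\mathcal F_\infty\subset\sigma(B,Z)$.*

*(iii) For every $\mathcal F_\infty$-measurable $\xi$ with finitely many values and every $\varepsilon>0$, some extension $\mathcal G$ carries a $\mathcal G$-Brownian motion $(B,Z)$, with $Z$ finite-dimensional, such that $P[\xi\ne f(B,Z)]<\varepsilon$ for some Borel $f$.*

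*When they hold, $W$ in (i) can be chosen arbitrarily close to $\beta$.*

Taking $p=0$ in (ii)$\Rightarrow$(i) solves the first problem, in every dimension.

**Corollary C.** *A filtration that is immersed in a Brownian filtration of any dimension, and has the PRP for a $q$-dimensional Brownian motion ($1\le q\le\infty$), is generated by a $q$-dimensional Brownian motion.*

The second problem also has a positive answer.

**Corollary D.** *In any filtration $\mathcal Z$, for every finite-dimensional $\mathcal Z$-Brownian motion $B$ there is a maximal $\mathcal Z$-Brownian motion $A$ of the same dimension with $\mathcal F^B\subset\mathcal F^A$.*

**Corollary E.** *Let $\mathcal Z$, $n$, $d$ and $B$ be as in Theorem A.*

1. *If $B$ is complementable in some extension of $\mathcal Z$, then it is complementable in $\mathcal Z$.*
2. *If a filtration $\mathcal V$ is independent of $B$ and $\mathcal Z_t=\mathcal F^B_t\vee\mathcal V_t$ for all $t$, then $\mathcal V$ is Brownian.*
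3. *The complementable $B$ form a dense $G_\delta$ set.*

### 1.4 Origin of the methods

The plan of the proof of Theorem B comes from ergodic theory. Extending an approximate copy of a factor to the ambient system is Ornstein's idea [10]. The relative formulation parallels Thouvenot's [11], and the use of Baire category follows Burton and Rothstein [3]. Proposition 7 adapts to filtrations with the PRP an approximation of couplings of Brownian motions due to Émery [6]; see also Cont and Lim [5].

In Theorem A, the use of random affine maps over finite fields is inspired by an example of Tsirelson developed in [4, 9]. The coding by signs of increments comes from [9], and the coupling argument is a relative form of I-cosiness [7].

The proofs below use only standard stochastic calculus and measure theory.

## 2. Tools

We use Lévy's characterization of Brownian motion freely, together with three standard facts.

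**(F1)** A subfiltration $\mathcal H$ is immersed in $\mathcal G$ if and only if $E[\xi\mid\mathcal G_t]$ is $\mathcal H_t$-measurable for all $\xi\in L^2(\mathcal H_\infty)$ and all $t$. Equivalently, $\mathcal G_t$ and $\mathcal H_\infty$ are conditionally independent given $\mathcal H_t$. In that case $\mathcal H_t=\mathcal H_\infty\cap\mathcal G_t$, so right-continuity of $\mathcal H$ is automatic.

**(F2)** If $X_j\to X$ in probability in a Polish space and all these variables have the same law, then $f(X_j)\to f(X)$ in probability for every real Borel $f$. This follows from Lusin's theorem.

**(F3)** Suppose $\mathcal G$ has the PRP for a finite-dimensional $A$, and $A'$ is a $\mathcal G$-Brownian motion of the same dimension. Then $A'=\int H\,dA$ with $H$ predictable and orthogonal. Hence $A=\int H^*dA'$, and $\mathcal G$ has the PRP for $A'$. A $\mathcal G$-Brownian motion of lower dimension can be completed to such an $A'$ by applying Gram–Schmidt to its integrand.

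**Lemma 1 (sampling).** *Let $\mathcal H$ be immersed in $\mathcal G$, and let $t_0\le\dots\le t_L\le\infty$. Let $Y_k$ be real and $\mathcal G_{t_k}$-measurable, and let $\theta_k$ be a random variable generating $\mathcal H_{t_k}$. There are Borel maps $y_k$ such that, for $U$ uniform on $[0,1]$ and independent of $\mathcal H_\infty$, the sequences $(y_k(\theta_k,U))_k$ and $(Y_k)_k$ have the same conditional law given $\mathcal H_\infty$.*

*Proof.* By (F1), the conditional law of $Y_k$ given $\mathcal H_\infty$ and $Y_0,\dots,Y_{k-1}$ depends only on $\theta_k,Y_0,\dots,Y_{k-1}$. Split $U$ into $L+1$ independent uniform variables and sample successively from these kernels. The $k$-th sample is a function of $(\theta_k,U)$, because $\theta_0,\dots,\theta_{k-1}$ are almost surely functions of $\theta_k$. ∎

If $Y_k$ takes values in a finite set, we take $y_k$ with values in that set.

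**Lemma 2 (gluing).** *For $i=1,2$, let $N^i$ be a $\mathcal G^i$-Brownian motion on $\Omega^i$, both of the same dimension. There is a common extension of $\mathcal G^1$ and $\mathcal G^2$ in which $N^1=N^2$.*

*Proof.* Give $\Omega^1\times\Omega^2$ the law under which $N^1=N^2=:N$ and the two coordinates are conditionally independent given $N$. Let $a,a_1,a_2$ be bounded and measurable for $\mathcal G^1_\infty,\mathcal G^1_t,\mathcal G^2_t$ respectively. By conditional independence and (F1),
$$E[a_2\mid\mathcal G^1_\infty]=E[a_2\mid N]=E[a_2\mid\mathcal F^N_t],$$
which is $\mathcal G^1_t$-measurable. Hence $E\big[(a-E[a\mid\mathcal G^1_t])a_1a_2\big]=0$. So $\mathcal G^1$ is immersed in $(\mathcal G^1_t\vee\mathcal G^2_t)_t$, and therefore in its right-continuous version. The same holds for $\mathcal G^2$. ∎

From here to the end of Section 3, $\mathcal F$, $B$ and $\beta$ are as in Theorem B. The next lemma is the essential use of the PRP.

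**Lemma 3.** *Let $(B,\beta,\gamma)$ be a Brownian motion in an extension $\mathcal G$. For $\xi\in L^\infty(\mathcal F_\infty)$ and $\eta\in L^\infty(\sigma(\gamma))$,*
$$E[\xi\eta\mid\mathcal G_t]=E[\xi\mid\mathcal F_t]\;E[\eta\mid\mathcal F^\gamma_t].$$
*In particular $\gamma$ is independent of $\mathcal F_\infty$, and $\mathcal F\vee\mathcal F^\gamma$ is immersed in $\mathcal G$.*

*Proof.* The two factors on the right are bounded $\mathcal G$-martingales. Up to constants, they are stochastic integrals with respect to $(B,\beta)$ and to $\gamma$ respectively. Their bracket vanishes, so their product is a bounded $\mathcal G$-martingale with limit $\xi\eta$. Taking $t=0$ gives the independence, and (F1) gives the immersion. ∎

For finite $m$, call an $m\times q$ matrix $r$ a *contraction* if $rr^*\le I$, and put $\hat r=(I-rr^*)^{1/2}$. An *elementary process* in $\mathcal G$ has the form
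$$R=\sum_{k=0}^{L-1}R_k\mathbf 1_{(t_k,t_{k+1}]},\qquad 0=t_0<\dots<t_L<\infty ,$$
where each $R_k$ is $\mathcal G_{t_k}$-measurable and takes finitely many values, all contractions with finitely many nonzero columns. If $\gamma$ is $m$-dimensional and $(B,\beta,\gamma)$ is a $\mathcal G$-Brownian motion, set
$$Z^R=\int R\,d\beta+\int\hat R\,d\gamma .$$
These integrals are finite sums, and $(B,Z^R)$ is a $\mathcal G$-Brownian motion.

**Lemma 4.** *Let $(B,Z)$ be a Brownian motion in an extension $\mathcal G$, with $Z$ of finite dimension $m$. After adjoining an independent Brownian motion to $\mathcal G$, there is a $\gamma$ as above such that $Z$ is a limit in probability of processes $Z^R$ with $R$ elementary.*

*Proof.* By the Kunita–Watanabe inequality, $d\langle Z^i,\beta^j\rangle=Q_{ij}\,dt$ with $Q$ predictable. Let $Q^{(l)}$ keep the first $l$ columns of $Q$. The martingale $Z-\int Q^{(l)}d\beta$ has bracket $\int(I-Q^{(l)}Q^{(l)*})\,dt$, so we may take $Q$ to be contraction-valued. Then $N=Z-\int Q\,d\beta$ is orthogonal to $B$ and $\beta$, and has bracket $\int\hat Q^2dt$.

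Let $\hat Q^+$ be the pseudo-inverse of $\hat Q$, and let $\tilde\gamma$ be the adjoined $m$-dimensional Brownian motion. Put
$$\gamma=\int\hat Q^+dN+\int(I-\hat Q^+\hat Q)\,d\tilde\gamma .$$
Then $(B,\beta,\gamma)$ is a $\mathcal G$-Brownian motion and $Z=\int Q\,d\beta+\int\hat Q\,d\gamma$.

Now approximate $Q$ by elementary processes in $L^2(e^{-t}dt\otimes P)$, for the Hilbert–Schmidt norm. To do so, first replace $Q$ by $Q^{(l)}$, then use step processes with values in the compact convex set of $m\times l$ contractions. Since $r\mapsto\hat r$ is bounded and continuous, Doob's inequality finishes the proof. ∎

## 3. Proof of Theorem B

The implication (i)$\Rightarrow$(ii) is trivial. For (ii)$\Rightarrow$(iii), keep finitely many coordinates of $Z$ and use martingale convergence.

We prove (iii)$\Rightarrow$(i) in three steps. First we replace $Z$ by a Brownian motion of dimension $q$ that is close to $\beta$, but still lives in an extension. Then we bring that Brownian motion into $\mathcal F$. Finally we apply Baire's theorem. Variables and functions with finitely many values are taken to be integer-valued.

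### 3.1 Reducing the dimension

**Proposition 5.** *Assume (iii). For every $\mathcal F_\infty$-measurable $\xi$ with finitely many values and every $\varepsilon>0$, there are an extension, a Brownian motion $(B,W)$ in it with $\dim W=q$, and a Borel $g$ with finitely many values, such that*
$$P[\xi\ne g(B,W)]+E\rho(\beta,W)<\varepsilon .$$

*Proof.* We obtain the bound $7\varepsilon$. Replacing $\xi$ by a finer variable, we may assume that $E\rho(\beta,b(\xi))<\varepsilon$ for some path-valued map $b$. By (iii), Lemma 4 and (F2), there are an extension $\mathcal G$, a $\mathcal G$-Brownian motion $(B,\beta,\gamma)$, an elementary $R$ and a Borel $f$ such that
$$P[\xi\ne f(B,Z^R)]<\varepsilon .$$

*A copy with extra randomness at time $0$.* For $k<L$, let $\zeta_k$ be a real variable generating $\mathcal F_{t_k}$. We apply Lemma 1 twice.

- Apply it to $\mathcal F^{B,\beta}$, immersed in $\mathcal F$, and to the variables $\zeta_0,\dots,\zeta_{L-1},\xi$ at times $t_0,\dots,t_{L-1},\infty$. This gives maps $z_0,\dots,z_{L-1},x$.
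- Apply it to $\mathcal F\vee\mathcal F^\gamma$, which is immersed in $\mathcal G$ by Lemma 3, and to $R_0,\dots,R_{L-1}$. This gives maps $r_0,\dots,r_{L-1}$.

On a new space take a Brownian motion $(B',W,\gamma')$ with the same dimensions as $(B,\beta,\gamma)$, and two uniform variables $U,V$, these three objects being independent. Let $\mathcal G'$ be the filtration of this Brownian motion, enlarged by $(U,V)$ at time $0$. Define
$$\zeta'_k=z_k(B'_{\le t_k},W_{\le t_k},V),\qquad \xi'=x(B',W,V),\qquad R'_k=r_k(\zeta'_k,\gamma'_{\le t_k},U).$$

By the first application of Lemma 1, $(B',W,\zeta',\xi')$ has the law of $(B,\beta,\zeta,\xi)$. The former is independent of $\gamma'$, and the latter is independent of $\gamma$ by Lemma 3. The second application of Lemma 1 therefore gives
$$(B',W,\xi',\gamma',R')\overset{\text{law}}=(B,\beta,\xi,\gamma,R). \tag{2}$$

Put $Z'=\int R'\,dW+\int\hat R'\,d\gamma'$. Since $R'$ is elementary in $\mathcal G'$, the process $(B',Z')$ is a $\mathcal G'$-Brownian motion. By (2),
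$$P[\xi'\ne f(B',Z')]<\varepsilon,\qquad E\rho(W,b(\xi'))<\varepsilon .$$

*Gluing.* By Lemma 2, $\mathcal G$ and $\mathcal G'$ have a common extension $\mathcal G''$ in which $(B,Z^R)=(B',Z')$. It is an extension of $\mathcal F$, the process $(B,W)$ is a $\mathcal G''$-Brownian motion, and $V$ is $\mathcal G''_0$-measurable. Each of $\xi$ and $\xi'$ equals $f(B,Z^R)$ outside an event of probability less than $\varepsilon$. Hence
$$P[\xi\ne x(B,W,V)]=P[\xi\ne\xi']<2\varepsilon,$$
$$E\rho(\beta,W)\le E\rho(\beta,b(\xi))+P[\xi\ne\xi']+E\rho(b(\xi'),W)<4\varepsilon .$$

*Removing $V$.* By martingale convergence, there are a variable $J=\lfloor 2^lV\rfloor$ and Borel maps $g_j$ with finitely many values such that $P[x(B,W,V)\ne g_J(B,W)]<\varepsilon$. So for some $j$ with $P[J=j]>0$,
$$E\big[\mathbf 1_{\{\xi\ne g_j(B,W)\}}+\rho(\beta,W)\,\big|\,J=j\big]<7\varepsilon .$$
The event $\{J=j\}$ lies in $\mathcal G''_0$, so conditioning on it preserves all $\mathcal G''$-martingales. It is independent of $\mathcal F_\infty$ by (F1), because $\mathcal F_0$ is trivial. Thus the conditioned space is still an extension of $\mathcal F$, and $(B,W)$ is a Brownian motion in it. ∎

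### 3.2 Returning to the original filtration

Let $\mathcal S$ be the set of $q$-dimensional $W$ such that $(B,W)$ is an $\mathcal F$-Brownian motion. It is closed under convergence in probability, so it is a complete metric space. Let $\mathcal S_0$ consist of those $W\in\mathcal S$ such that $\mathcal F$ has the PRP for $(B,W)$.

A *cost* on a path space is a bounded Borel function $c(\omega,w)$ that is $\mathcal F_\infty$-measurable in $\omega$ and Lipschitz in $w$, uniformly in $\omega$. For finite-dimensional paths on a compact interval we use the supremum norm. For a random path $X$ on an extension, we write $c(X)$ for $c(\omega,X)$. Random variables are taken in Borel versions, and $\mu$ denotes Wiener measure on the relevant path space.

**Lemma 6.** *Let $m\le q$ be finite, let $\beta^{(m)}$ denote the first $m$ coordinates of $\beta$, and let $r$ be an $m\times m$ contraction. There is a $1$-periodic step function $o_r$ with values in $O(m)$ with the following property. For $a<b$ and every cost $c$ on $m$-dimensional paths indexed by $[0,b-a]$,*
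$$E\,c\Big(\int_a^{a+\cdot}o_r(jt)\,d\beta^{(m)}_t\Big)\xrightarrow[j\to\infty]{}\int E\,c(r\Delta\beta+\hat rx)\,\mu(dx),$$
*where $\Delta\beta=\beta^{(m)}_{a+\cdot}-\beta^{(m)}_a$.*

*Proof.* A diagonal contraction is a convex combination of diagonal sign matrices. By the singular value decomposition, $r$ is therefore a finite convex combination of orthogonal matrices. Choose $o_r$ with mean $r$. Then $o_r-r$ has mean $0$, and $(o_r-r)(o_r-r)^*$ has mean $\hat r^2$.

Put $N^j=\int_a^{a+\cdot}(o_r(jt)-r)\,d\beta^{(m)}_t$. The pairs $(\beta^{(m)},N^j)$ are centred Gaussian, and they are tight because the integrands are uniformly bounded. Their covariances converge to those of $(\beta^{(m)},\hat r\Gamma)$, where $\Gamma$ is an independent Brownian motion. So they converge in law to that pair.

For $\eta\in L^\infty(\mathcal F_\infty)$ and bounded continuous $h$, it follows that
$$E[\eta\,h(N^j)]=E\big[E[\eta\mid\beta^{(m)}]\,h(N^j)\big]\longrightarrow E\eta\int h(\hat rx)\,\mu(dx). \tag{3}$$
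Here we approximate $E[\eta\mid\beta^{(m)}]$ in $L^1$ by bounded continuous functions of $\beta^{(m)}$.

Finally, $c'(\omega,x)=c(\omega,r\Delta\beta(\omega)+x)$ is a cost. For any compact set $K$ of paths, a partition of unity approximates $c'$ uniformly on $\Omega\times K$ by finite sums $\sum_ic'(\omega,x_i)h_i(x)$, which are bounded everywhere by $\sup|c|$. Tightness and (3) give the result. ∎

**Proposition 7.** *Let $(B,W)$ be a Brownian motion in an extension $\mathcal G$, with $\dim W=q$. For every cost $c$ and every $\varepsilon>0$ there is $W'\in\mathcal S_0$ with $Ec(W')\le Ec(W)+\varepsilon$.*

*Proof.* Changing $c$ by a uniformly small amount, we may assume that it depends only on the first $m$ coordinates of the path on a bounded interval $[0,T]$. If $q$ is finite we take $m=q$. By Lemma 4, we may replace these coordinates of $W$ by a process $Z=Z^R$, with $R$ elementary and $t_L\ge T$.

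If $q=\infty$, we increase $m$, adding zero rows to $R$ and independent coordinates to $\gamma$, until all nonzero columns of $R$ are among the first $m$. In all cases, $R$ is now an $m\times m$ process acting on $\beta^{(m)}$.

We prove the following statement by induction on $k\le L$.

> For every cost $c$ on $m$-dimensional paths indexed by $[0,t_k]$ and every $\varepsilon>0$, there is an $\mathcal F$-predictable $O(m)$-valued process $O$ such that $X=\int O\,d\beta^{(m)}$ satisfies $Ec(X_{\le t_k})\le Ec(Z_{\le t_k})+\varepsilon$.

The case $k=0$ is trivial. Assume the statement for $k$, and let $c$ be a cost on paths indexed by $[0,t_{k+1}]$. Write $\Delta\beta,\Delta\gamma$ for the increment paths of $\beta^{(m)},\gamma$ over $[t_k,t_{k+1}]$, and $\oplus$ for concatenation of paths. Let $P_k(\omega,d\omega')$ be a regular conditional probability given $\mathcal F_{t_k}$. For each of the finitely many values $r$ of $R_k$, define
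$$c_r(\omega,w)=\iint c\big(\omega',\,w\oplus(r\Delta\beta(\omega')+\hat rx)\big)\,\mu(dx)\,P_k(\omega,d\omega'),\qquad \tilde c=\min_rc_r .$$
These are costs on paths indexed by $[0,t_k]$, and they are $\mathcal F_{t_k}$-measurable in $\omega$.

By Lemma 3, conditionally on $\mathcal G_{t_k}$, the $\sigma$-field $\mathcal F_\infty$ has law $P_k(\omega,\cdot)$, and $\Delta\gamma$ is independent of it with law $\mu$. Since $R_k$ and $Z_{\le t_k}$ are $\mathcal G_{t_k}$-measurable,
$$Ec(Z_{\le t_{k+1}})=Ec_{R_k}(Z_{\le t_k})\ge E\tilde c(Z_{\le t_k}).$$

By the induction hypothesis, choose $O$ on $[0,t_k]$ with $E\tilde c(X_{\le t_k})\le E\tilde c(Z_{\le t_k})+\varepsilon/2$. Let $Q$ be the first value $r$ that minimizes $c_r(X_{\le t_k})$; it is $\mathcal F_{t_k}$-measurable. On $(t_k,t_{k+1}]$ put $O_t=o_Q(jt)$. Apply Lemma 6 to each of the costs
$$(\omega,x)\mapsto\mathbf 1_{\{Q=r\}}\,c(\omega,X_{\le t_k}\oplus x)$$
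and sum over $r$. As $j\to\infty$,
$$Ec(X_{\le t_{k+1}})\longrightarrow Ec_Q(X_{\le t_k})=E\tilde c(X_{\le t_k})\le Ec(Z_{\le t_{k+1}})+\varepsilon/2 .$$
A large $j$ completes the induction.

Take $k=L$. Extend $O$ by the identity after time $t_L$ and on the remaining coordinates, and put $W'=\int O\,d\beta$. Since $\beta=\int O^*dW'$, we have $W'\in\mathcal S_0$. ∎

### 3.3 The category argument

Assume (iii). Let $G(\xi,\varepsilon)$ be the set of $W\in\mathcal S$ such that $P[\xi\ne g(B,W)]<\varepsilon$ for some integer-valued Borel $g$. It is open by (F2).

We claim that $\beta$ lies in the closure of $G(\xi,\varepsilon)\cap\mathcal S_0$. Fix $\alpha>0$, and take $W$ and $g$ from Proposition 5 with error $\alpha$. Choose a bounded Lipschitz function $\phi$ with $\int|g-\phi|\,d\mu<\alpha$. Apply Proposition 7, with error $\alpha$, to the cost
$$c(\omega,w)=1\wedge|\xi-\phi(B,w)|+\rho(\beta,w).$$
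Both $(B,W)$ and $(B,W')$ have law $\mu$, so
$$P[\xi\ne g(B,W')]+E\rho(\beta,W')\le Ec(W')+\alpha\le Ec(W)+2\alpha\le4\alpha .$$
This proves the claim.

Condition (iii) does not mention $\beta$, so every element of $\mathcal S_0$ can play its role. Hence each $G(\xi,\varepsilon)$ meets the complete metric space $\overline{\mathcal S_0}$ in a dense open subset.

Let $\xi$ run through the indicators of a countable family of events generating $\mathcal F_\infty$, and let $\varepsilon$ run through $1,\frac12,\frac13,\dots$. By Baire's theorem, there are $W$ arbitrarily close to $\beta$ that belong to all these sets. For such $W$ we have $\sigma(B,W)=\mathcal F_\infty$. Since $\mathcal F^{B,W}$ is immersed in $\mathcal F$, (F1) gives $\mathcal F^{B,W}=\mathcal F$. This proves Theorem B and Corollary C. ∎

## 4. Proofs of Corollaries D and E

**Proof of Corollary D.** Let $d=\dim B$. Order by inclusion the filtrations $\mathcal F^A\supset\mathcal F^B$, where $A$ is a $d$-dimensional $\mathcal Z$-Brownian motion. By (F3), each of them has the PRP for $B$.

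Given a nonempty chain $(\mathcal F^{A^i})_i$, put $\mathcal A_t=\bigvee_i\mathcal F^{A^i}_t$. The union of the spaces $L^2(\sigma(A^i))$ is dense in $L^2(\mathcal A_\infty)$. For $\xi$ in this union, $E[\xi\mid\mathcal Z_t]$ is $\mathcal A_t$-measurable, and $\xi-E\xi$ is the integral of an $\mathcal A$-predictable process with respect to $B$. Both properties pass to $L^2$ limits. So $\mathcal A$ is immersed in $\mathcal Z$ and has the PRP for $B$.

By the same density, $\mathcal A$ satisfies (iii) with $p=0$: take $\mathcal G=\mathcal A$ and $Z=A^i$ for a suitable $i$. By Theorem B, $\mathcal A$ is generated by a $d$-dimensional Brownian motion, which is a $\mathcal Z$-Brownian motion by immersion. Every chain thus has an upper bound, and Zorn's lemma applies. ∎

**Proof of Corollary E.** By (F3), complete $B$ to an $n$-dimensional $\mathcal Z$-Brownian motion $(B,\beta)$, for which $\mathcal Z$ has the PRP. Theorem B then applies with $\mathcal F=\mathcal Z$, and (i) says that $B$ is complementable.

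*Part 1* follows from (ii)$\Rightarrow$(i).

*Part 2.* By independence, $\mathcal V$ is immersed in $\mathcal Z$ and its martingales are orthogonal to $B$. Let $(\xi_i)$ be a sequence of bounded variables that is total in $L^2(\mathcal V_\infty)$. Their martingales have the form $M^i=E\xi_i+\int h^i\cdot d\beta$.

The products $\xi_i\eta$, with $\eta\in L^\infty(\sigma(B))$, are total in $L^2(\mathcal Z_\infty)$. By Itô's formula, the $d\beta$-integrand of $\xi_i\eta$ is a scalar multiple of $h^i$. Hence the vectors $h^i$ span $\mathbb R^{n-d}$, $dt\otimes P$-almost everywhere.

The inner products $h^i\cdot h^j=d\langle M^i,M^j\rangle/dt$ have $\mathcal V$-predictable versions. Gram–Schmidt therefore produces an orthonormal basis $e^1,\dots,e^{n-d}$, each member of which is pointwise a finite combination of the $h^i$, with $\mathcal V$-predictable coefficients. The processes $\tilde\beta^j=\int e^j\cdot d\beta$ are limits of sums of $\mathcal V$-predictable integrals of the $M^i$, so they form a $\mathcal V$-Brownian motion. Moreover $dM^i=\sum_j(h^i\cdot e^j)\,d\tilde\beta^j$, with $\mathcal V$-predictable coefficients. So $\mathcal V$ has the PRP for $\tilde\beta$, and Corollary C applies.

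*Part 3.* Theorem B with $p=0$ and $q=n$ approximates $(B,\beta)$ by Brownian motions generating $\mathcal Z$. This proves density.

Let $(\xi_k)$ be a refining sequence of variables with finitely many values that generates $\mathcal Z_\infty$. Let $D_k$ be the set of $B$ for which $P[\xi_k\ne g(B,C)]<1/k$ for some $n$-dimensional $\mathcal Z$-Brownian motion $(B,C)$ and some Borel $g$. By (i)$\Leftrightarrow$(iii), the complementable $B$ form exactly $\bigcap_kD_k$.

It remains to show that $D_k$ is open. Let $B^j\to B\in D_k$, with $C$ as above. Then $B^j_t\to B_t$ in $L^2$, so the integrands of $B^j$ with respect to $(B,C)$ converge to $(I_d\ \,0)$ in $L^2([0,t]\times\Omega)$ for each $t$. Append the rows $(0\ \,I_{n-d})$ and apply Gram–Schmidt, using any predictable orthonormal completion where the matrix is singular. This gives $\mathcal Z$-Brownian motions $(B^j,C^j)\to(B,C)$. By (F2), $B^j\in D_k$ for large $j$. ∎

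## 5. Proof of Theorem A

### 5.1 Part 1

Let $C$ satisfy (1) for some $\delta$. Then
$$\mathcal H_t:=\mathcal Z_t\vee\sigma(B)=\mathcal F^C_t\vee\sigma(B).$$
Fix a Brownian motion $Z$ generating $\mathcal Z$. For each rational $t$, each of the paths $Z_{\le t}$ and $C_{\le t}$ is almost surely a Borel function of the other and of $B$. Hence, under almost every $P[\,\cdot\mid B=b]$, the processes $Z$ and $C$ generate the same filtration. By independence, $C$ is still a Brownian motion under almost all these laws.

For maximality, let $A$ be a $d$-dimensional $\mathcal Z$-Brownian motion with $\mathcal F^B\subset\mathcal F^A$. Complete $B$ to an $n$-dimensional $\mathcal Z$-Brownian motion $(B,\beta)$. By (F3), $A$ is a stochastic integral with respect to $B$, so $(A,\beta)$ is a $\mathcal Z$-Brownian motion. Thus $\beta$ is a Brownian motion in the filtration $\mathcal K$ obtained by adding $\sigma(A)$ to $\mathcal Z$ at time $0$, and also in $\mathcal H\subset\mathcal K$.

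The filtration $\mathcal H$ is an independent initial enlargement of $\mathcal F^C$. So $\beta=\int H\,dC$, with $H$ orthogonal and $\mathcal H$-predictable. Hence $C=\int H^*d\beta$ is a $\mathcal K$-Brownian motion, and is independent of $A$. For $\xi\in L^\infty(\sigma(A))$ we get
$$\xi=E[\xi\mid B,C]=E[\xi\mid B].$$
Therefore $\sigma(A)=\sigma(B)$, and $\mathcal F^A=\mathcal F^B$ by (F1). ∎

### 5.2 The construction

A *cell* is a bounded Borel set $I\subset[0,\infty)$ of positive measure. For a linear Brownian motion $N$, put $N^I=\int_0^\cdot\mathbf 1_I\,dN$. The *bit* of $N$ on $I$ is the element $e\in\mathbb F_2$ with $(-1)^e=\operatorname{sgn}N^I_\infty$, and its *shape* is $(-1)^eN^I$. To *flip* $N$ on $I$ by $v\in\mathbb F_2$ is to replace $N^I$ by $(-1)^vN^I$. This adds $v$ to the bit and preserves the shape.

Given countably many disjoint cells, $N$ is the sum of the processes $N^I$ and of a remainder. The bits are fair, and the bits, the shapes and the remainder are all independent.

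Let $(X,Y)$ be a Brownian motion generating $\mathcal Z$, with $\dim X=d$. Let $\mathcal T$ be a finite or countable family of disjoint bounded Borel sets of positive measure. We perform the following construction on each $T\in\mathcal T$, omitting $T$ from the notation.

Choose $\sup T=a_0>a_1>\cdots$ with $|T\cap[0,a_k]|=2^{-k}|T|$, and put $\tau=\lim a_k\ge\inf T$. For $k\ge1$, *block $k$* is $T\cap(a_k,a_{k-1}]$. Note that block $k+1$ precedes block $k$.

Put $\ell_k=k+1$. Cut block $k$ into consecutive cells, forming three groups in the following chronological order:

1. $\ell_k$ cells, on which the bits of $Y^1$ form a vector $V_k\in\mathbb F_2^{\ell_k}$;
2. $\ell_k\ell_{k+1}$ cells, on which the bits of $X^1$ form an $\ell_k\times\ell_{k+1}$ matrix $M_k$;
3. $\ell_k$ cells, on which the bits of $X^1$ form a vector $S_k\in\mathbb F_2^{\ell_k}$.

**Define $B$ from $X$ by flipping $X^1$, on the third group of each block $k$, by the vector $M_kS_{k+1}+V_k$.**

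This vector is known before the third group begins. So $B^1$ is the integral of a predictable sign with respect to $X^1$, and $(B,Y)$ is a $\mathcal Z$-Brownian motion. The bits of $B^1$ on the second group are $M_k$. Its bits on the third group form a vector $U_k$, and
$$S_k=M_kS_{k+1}+V_k+U_k. \tag{4}$$

**Lemma 8.** *$B$ is almost complementable.*

*Proof.* Fix $\delta>0$. For each $T$, choose $\kappa=\kappa(T)$ such that $a_{k-1}-a_k\le\delta$ for all $k\ge\kappa$. Define $C$ from $Y$ by flipping $Y^1$, on the first group of each block $k\ge\kappa$, by $M_kS_{k+1}+U_k$. By (4), the bits of $(B,C)$ in block $k$ are
$$(S_k,M_k,U_k)\quad\text{if }k\ge\kappa,\qquad\qquad (V_k,M_k,U_k)\quad\text{if }k<\kappa .$$

*The law of $(B,C)$.* The variables $S_k,M_k$, for $k\ge\kappa$, are independent and uniform. Given all of them, the $U_k$, for $k\ge\kappa$, are independent and uniform, because the $V_k$ are. For $k<\kappa$, given the bits of all earlier blocks, $(V_k,M_k,U_k)$ is a bijective image of $(V_k,M_k,S_k)$ and so is uniform. Different sets $T$ use independent bits.

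Thus the new bits are independent and fair. They are functions of the old bits, so they are independent of the shapes, the remainders and the other coordinates, none of which has changed. Therefore the series defining $C$ converges, and $(B,C)$ has the law of $(X,Y)$.

*Proof of (1).* If a cell of a block $k\ge\kappa$ meets $[0,t]$, then $S_{k+1}$ is $\mathcal Z_t$-measurable and $(M_k,U_k)$ is $\mathcal F^B_{t+\delta}$-measurable. Hence $\mathcal F^C_t\subset\mathcal Z_t\vee\mathcal F^B_{t+\delta}$.

For the converse, let $\mathcal E=\mathcal F^C_t\vee\mathcal F^B_{t+\delta}$. If block $k$ lies in $[0,t]$, then $S_k$ is $\mathcal E$-measurable. Indeed, for $k\ge\kappa$ it is read from $C$. For $k<\kappa$ it follows from (4) by downward induction, since $V_k$ is read from $C$.

Consequently $M_kS_{k+1}+U_k$ is $\mathcal E$-measurable whenever $k\ge\kappa$ and block $k$ meets $[0,t]$. Undoing these flips shows that $Y_{\le t}$ is $\mathcal E$-measurable.

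Finally, if the third group of block $k$ meets $[0,t]$, then its first two groups lie in $[0,t]$, so $M_kS_{k+1}+V_k$ is $\mathcal E$-measurable. Undoing these flips recovers $X_{\le t}$. ∎

**Lemma 9.** *If $[s,t]$ contains some $T\in\mathcal T$, then $B$ is not complementable on $[s,t]$.*

*Proof.* Suppose that $(B,C)$ is a Brownian motion in an extension $\mathcal G$, and that $\mathcal Z_t\subset\mathcal G_s\vee\sigma(B,C)$. We use the variables attached to $T$, and note that $s\le\tau$.

Let $\zeta$ generate $\mathcal G_\tau$, and put $\Gamma_r=C_r-C_\tau$ for $r\ge\tau$. Then $\Gamma$ is independent of $(\zeta,B)$, and all the $S_k$ and $V_k$ are Borel functions of $(\zeta,B,\Gamma)$. The filtration $(\mathcal G_\tau\vee\mathcal F^{B,C}_r)_{r\ge\tau}$ is immersed in $(\mathcal G_r)_{r\ge\tau}$. By (F1), those among the $S_k,V_k$ that are $\mathcal Z_r$-measurable are functions of $(\zeta,B_{\le r},\Gamma_{\le r})$.

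Fix $u>\tau$. Obtain $\Gamma'$ from $\Gamma$ by replacing its increments on $[\tau,u]$ with those of an independent Brownian motion, and keeping its later increments. Let $S'_k,V'_k$ be the same functions evaluated at $(\zeta,B,\Gamma')$. This triple has the law of $(\zeta,B,\Gamma)$, and converges to it as $u\downarrow\tau$. By (F2),
$$P[S_1\ne S'_1]\longrightarrow0\qquad\text{as }u\downarrow\tau. \tag{5}$$

We now bound this probability from below, uniformly in $u$. Since $M_k$ and $U_k$ are functions of $B$, equation (4) for both copies gives
$$S_k-S'_k=M_k(S_{k+1}-S'_{k+1})+V_k-V'_k .$$
Let $r$ be a time separating the first two groups of block $k$. The variables $S_{k+1},S'_{k+1},V_k,V'_k$ are functions of $(\zeta,B_{\le r},\Gamma_{\le r},\Gamma'_{\le r})$. The matrix $M_k$ is a function of the increments of $B$ after $r$, so it is independent of them. A uniform random matrix maps each nonzero vector to a uniform vector. Therefore
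$$P[S_k\ne S'_k]\ge(1-2^{-\ell_k})\,P[S_{k+1}\ne S'_{k+1}]. \tag{6}$$

Take $k$ so large that $a_{k-1}\le u$. Then $S_k$ and $S'_k$ are conditionally independent given $(\zeta,B)$. Also $(B,Y)$ is a $\mathcal G$-Brownian motion, so $V_k$ is independent of $\mathcal G_{a_k}\vee\sigma(B)$. By (4), $S_k$ is uniform given $(\zeta,B)$. Hence $P[S_k\ne S'_k]=1-2^{-\ell_k}$. Iterating (6) gives
$$P[S_1\ne S'_1]\ge\prod_{i\ge1}(1-2^{-i-1})\ge\tfrac12 ,$$
which contradicts (5). ∎

### 5.3 Parts 2 and 3

For part 2, fix a $d$-dimensional $\mathcal Z$-Brownian motion $B^0$ and $\varepsilon>0$. By Corollary E(3), choose the generator $(X,Y)$ so that $E\rho(X,B^0)<\varepsilon$.

Enumerate the bounded open intervals $I_1,I_2,\dots$ of $[0,\infty)$ with rational endpoints. Choose inductively disjoint, compact, nowhere dense sets $T^j\subset I_j$ with $0<|T^j|<\varepsilon2^{-j}$. This is possible because $I_j\setminus(T^1\cup\dots\cup T^{j-1})$ contains an interval.

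Perform the construction with $\mathcal T=\{T^j:j\ge1\}$. By Lemmas 8 and 9, $B$ is almost complementable and nowhere complementable. By Doob's inequality,
$$E\sup_t|B_t-X_t|^2\le16\sum_j|T^j|\le16\varepsilon .$$
This proves density.

For part 3, take $\mathcal T=\{[0,1]\}$, so that $a_k=2^{-k}$. By Lemmas 8 and 9, $B$ is almost complementable and not complementable. Given $0<s\le t$, choose $k$ with $a_k\le s$. Starting from $\mathcal Z_{a_k}$ and $(B,Y)_{\le t}$, we undo the flips in blocks $k,k-1,\dots,1$ in chronological order, up to time $t$, and recover $X_{\le t}$. Thus $\mathcal Z_t=\mathcal Z_s\vee\mathcal F^{B,Y}_t$, and $B$ is complementable after $0$. ∎
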